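\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\im}{\mathrm i}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\scal}[2]{(\,#1\,|\,#2\,)}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title[The Sharp G{\aa}rding Inequality with Optimal Regularity]
{The Sharp G{\aa}rding Inequality\\ with Optimal Regularity of the Symbol}
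\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how much H\"older regularity a scalar symbol must have for the sharp
G{\aa}rding inequality to hold. For $0<d\le1$, and in every dimension, all operators of order $d$
with $C^s$-symbols of non-negative real part are bounded from below on $L_2$ if and only if $s>d$.
Thus $C^{1+\varepsilon}$ suffices at first order, where $C^2$ was required by H\"ormander's theorem
and $C^{4/3}$ by the Fefferman--Phong inequality of Bony and Tataru. The failure at $s=d$ is caused
by an operator of type $1,1$. For paradifferential operators the optimal gain of $\min(s,1)$
derivatives is obtained for all $s\ne1$, with a logarithmic loss at $s=1$. The results are false
for systems. The main tool is a lower bound by a logarithmic integral, which results from analytic
continuation in $\lambda$ of the operator with symbol $e^{\im\lambda a}$.
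\end{abstract}
\maketitle

\section{Introduction}
Pseudo-differential operators of type $1,1$ owe much of their interest to non-linear problems.
These lead to symbols that are only H\"older continuous in $x$, and the paradifferential calculus
of Bony~\cite{Bon} replaces such symbols by symbols of type $1,1$. Operators of this type and of
order $0$ can be unbounded on $L_2$, as found by Ching~\cite{Chi72}, but their continuity and
calculus were clarified by Bourdaud~\cite{Bou88} and H\"ormander~\cite{H88,H97}. Later
Johnsen~\cite{JJ16} made the paradifferential splitting part of a general theory of type
$1,1$-operators, and traced the anomalies to one of its three terms.

For energy estimates, continuity is not enough. One also needs the sharp G{\aa}rding inequality,
which turns a sign condition on the symbol into a lower bound for the operator. This was taken up
both in \cite{Bon} and in \cite{H88}, but a discrepancy has remained since then. For symbols of
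class $C^s$ the formulae for commutators and adjoints gain $\min(s,1)$ derivatives, whereas the known
lower bounds gain less for every $s<4/3$.

The present paper removes this discrepancy for scalar symbols, and shows that it cannot be removed
for systems.

\subsection{Background}
A symbol $a(x,\eta)$ belongs to $C^sS^d$ if it is smooth in $\eta$ and
\begin{equation}\label{class-eq}
  \|D^\alpha_\eta a(\cdot,\eta)\|_{C^s}\le C_\alpha(1+|\eta|)^{d-|\alpha|}
  \quad\text{for all $\alpha$ and all $\eta\in\Rn$}.
\end{equation}
The problem is to decide for which $s$ and $d$ the condition $\Re a\ge0$ implies
\begin{equation}\label{G-eq}
  \Re\scal{a(x,D)u}{u}\ge-C\|u\|_{L_2}^2,\qquad u\in\cS(\Rn).
\end{equation}
For the paradifferential operator $T_a$, which may have any order $d\in\R$, one asks
for the largest \emph{gain} $\mu$ such that
\begin{equation}\label{gain-eq}
  \Re\scal{T_au}{u}\ge-C\|u\|_{H^{(d-\mu)/2}}^2,\qquad u\in\cS(\Rn).
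\end{equation}
When $d<s$, the two operators differ by a bounded operator on $L_2$, so that \eqref{G-eq} is the
case $\mu=d$ of \eqref{gain-eq}.

For smooth symbols the gain $\mu=1$ is due to H\"ormander~\cite{H66}, and for systems to Lax and
Nirenberg~\cite{LN66}. It cannot be improved for complex symbols, while Fefferman and
Phong~\cite{FP78} obtained $\mu=2$ for real scalar ones.

For limited smoothness, Bony~\cite{Bon} proved that there is a positive gain for every $s>0$.
H\"ormander improved his result in \cite{H88}, cf.\ also \cite[Ch.~9--10]{H97} and
Taylor~\cite[Sect.~2.4]{Tay91}, to
\begin{equation}\label{H-eq}
  \mu=\frac{2s}{s+2},\qquad 0<s\le2.
\end{equation}
This covers systems too. For real scalar symbols one can use the versions of the Fefferman--Phong
inequality of Bony~\cite{Bon99} and Tataru~\cite{Tat02}, in which only derivatives of order at least
four are controlled. They lead to
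\begin{equation}\label{T-eq}
  \mu=\frac{4s}{s+4},\qquad 0<s\le4;
\end{equation}
cf.\ \cite{Tat02} and the related work of H\'erau~\cite{Her02}. This seems to be the best gain in the
literature. Lerner and Morimoto~\cite{LeMo07} and Boulkhemair~\cite{Blk08} later reduced
the total number of derivatives needed for $\mu=2$.

So for a first order operator, \eqref{G-eq} has been available for $s\ge2$ by \eqref{H-eq},
and for $s\ge4/3$ by \eqref{T-eq}. In comparison, propagation of singularities for real principal
symbols is known for all $s>1$; cf.\ Rozendaal~\cite{Roz25} for a recent account.

The exponents \eqref{H-eq} and \eqref{T-eq} have a common origin. At frequency $1/h$ one
regularises the symbol at a scale $\ell$ in $x$, with the relative error $\ell^s$. A theorem on
smooth symbols then gives the error $(h/\ell)^2$ or $(h/\ell)^4$, which accounts for the variation in
$\eta$ over the dual scale, and $\ell$ is chosen to balance the two. Both errors are incurred even for a
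symbol $V(x)+W(\eta)\ge0$, although its operator is evidently non-negative. The method below
is insensitive to terms of this kind.

\subsection{Outline of Results}
The main result, Theorem~\ref{main-thm}, settles the problem in the range of orders $0<d\le1$ covered
by the sharp G{\aa}rding inequality. In every dimension,
\begin{equation}\label{iff-eq}
  \text{\eqref{G-eq} holds for all scalar $a\in C^sS^d$ with $\Re a\ge0$}
  \quad\Longleftrightarrow\quad s>d.
\end{equation}
The obstruction at $s=d$ is a non-negative variant of Ching's symbol. Hence the threshold is set by
the $L_2$-unboundedness of type $1,1$-operators.

For paradifferential operators it is proved in Theorem~\ref{para-thm} that \eqref{gain-eq} holds with
\begin{equation}
  \mu=\min(s,1)\qquad\text{for all } s\ne1,
\end{equation}
which is optimal. At the Lipschitz endpoint $s=1$ the proof loses a logarithm, and it is left open
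whether this is necessary. For real symbols and $1<s\le2$ the gain exceeds $1$, since every
\begin{equation}\label{mun-eq}
  \mu<\mu_n(s):=1+\frac{s-1}{2n+s-1}
\end{equation}
is admissible. For $n=1$ this bound equals $2s/(s+1)$, and it cannot be raised when $s=1+1/k$,
$k\in\N$; cf.\ Proposition~\ref{scalar-prop}.

These results are specific to the scalar case. Indeed, Proposition~\ref{system-prop} shows that
\eqref{H-eq} is optimal for Hermitian $2\times2$-matrices. So at first order the critical regularity is
$s=1$ for equations and $s=2$ for systems.

As consequences, Corollary~\ref{11-cor} gives a lower bound for type $1,1$-operators from a condition
on the first order $x$-derivatives alone. Theorem~\ref{LN-thm} shows that von Neumann's condition
implies stability of scalar difference schemes with $C^{1+\varepsilon}$-coefficients, where Lax and
Nirenberg needed $C^2$.

The proofs use neither a positive quantization nor sums of squares. The sign of a symbol
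$p(x,\xi)\ge0$ enters only through the fact that $e^{\im zp}$ is bounded for $\Im z\ge0$. Apart from
cut-off functions, Poisson's inequality for the half-plane then gives, for $\|v\|=1$,
\begin{equation}\label{idea-eq}
  \Re\scal{p(x,D)v}{v}\ge-\frac1\pi\int_0^\infty
  \log\big(\|U_\lambda^*v\|\,\|U_{-\lambda}^*v\|\big)\,\frac{d\lambda}{\lambda^2},
  \qquad U_\lambda=\OP(e^{\im\lambda p});
\end{equation}
cf.\ Lemma~\ref{basic-lem}. Two features make this effective. First, $U_\lambda U_\lambda^*$
depends only on the differences $p(x,\xi)-p(y,\xi)$; this is where $p$ has to be scalar. Secondly,
because of the logarithm, crude polynomial bounds suffice at those $\lambda$ for which the phase
$x\cdot\xi+\lambda p$ degenerates.

The function theory behind \eqref{idea-eq} is classical, and it also underlies the interpolation
theorems of Hirschman~\cite{Hir53} and Stein~\cite{Ste56}. Its use for G{\aa}rding inequalities
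appears to be new.

\subsection*{Contents}
Section~\ref{prel-sect} fixes the notation and gives two kernel estimates. The inequality
\eqref{idea-eq} is proved in Section~\ref{basic-sect}, and Section~\ref{semi-sect} applies it to
symbols with compact support in the frequency variable. The main theorems follow by dyadic
summation in Section~\ref{main-sect}. Upper bounds for the gain are given in Section~\ref{opt-sect},
and Section~\ref{final-sect} lists what remains open.

\section{Preliminaries on Symbols of Limited Smoothness}\label{prel-sect}
The scalar product and norm of $L_2(\Rn)$ are written $\scal uv$ and $\|u\|$, and $\|\cdot\|$ also
denotes norms of operators and matrices. As usual $D=-\im\partial$,
$\hat u(\xi)=\int e^{-\im x\cdot\xi}u(x)\,dx$ and $\ang x=(1+|x|^2)^{1/2}$, while $e_1=(1,0,\dots,0)$.
The constant $C$ may change from line to line.

For $k<s\le k+1$, $k\in\N_0$, the space $C^s(\Rn)$ is defined by finiteness of
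\[
  \|f\|_{C^s}=\sum_{|\beta|\le k}\sup|D^\beta f|
  +\sum_{|\beta|=k}\sup_{x\ne y}\frac{|D^\beta f(x)-D^\beta f(y)|}{|x-y|^{s-k}}.
\]
Thus $s=1$ refers to bounded Lipschitz functions. Symbols are scalar unless otherwise stated.

\subsection{Two Kernel Estimates}
For an amplitude $q(x,y,\xi)$, the operator with kernel
$(2\pi)^{-n}\int e^{\im(x-y)\cdot\xi}q(x,y,\xi)\,d\xi$ is denoted by $\OP(q)$, or by $q(x,D)$ if $q$
is independent of $y$. Schur's test will be used in the form that a kernel bounded by $k(x-y)$ gives
an operator of norm at most $\int k$.

\begin{lem}\label{schur-lem}
Let $q(x,y,\xi)$ be continuous and vanish for $|\xi|\ge R$. If
$|D^\alpha_\xi q|\le K\ang{x-y}^t$ for $|\alpha|\le N$, where $N>n+t$, then
$\|\OP(q)\|\le CK$, with $C$ depending only on $n$, $N$, $t$ and $R$.
\end{lem}
\begin{proof}
Integration by parts bounds the kernel by $CK\ang{x-y}^{t-N}$.
\end{proof}

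\begin{lem}\label{phase-lem}
Let $\chi\in C_0^\infty(\Rn)$, $X\in\Rn$ and $0\le\varepsilon\le\varepsilon_0:=1/(2\sqrt n)$. If
$\rho(\xi)$ is real and $|D^\alpha\rho|\le\varepsilon|X|$ near $\supp\chi$ for $|\alpha|\le n+4$, then
\begin{align}
  \Big|\int e^{\im X\cdot\xi}(e^{\im\rho}-1)\chi^2\,d\xi\Big|&\le C\varepsilon\ang X^{-n-1},
  \label{phase1-eq}\\
  \Big|\int e^{\im X\cdot\xi}(\cos\rho-1)\chi^2\,d\xi\Big|&\le C\varepsilon^2\ang X^{-n-1},
  \label{phase2-eq}
\end{align}
where $C$ depends only on $n$ and $\chi$.
\end{lem}
\begin{proof}
Set $J(t)=\int e^{\im(X\cdot\xi+t\rho)}\chi^2\,d\xi$ for $|t|\le1$. The derivative $J^{(j)}(t)$ has the
amplitude $(\im\rho)^j\chi^2$, whose derivatives of order at most $n+3$ are $O(\varepsilon^j|X|^j)$.
For $|X|\ge1$, the phase divided by $|X|$ has a gradient of length at least $1/2$ and bounded
derivatives of orders $1,\dots,n+4$. So $n+3$ integrations by parts give
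$|J^{(j)}(t)|\le C\varepsilon^j\ang X^{-n-1}$ for $j=1,2$, and this is obvious for $|X|\le1$. The two
integrals are $J(1)-J(0)$ and $\frac12(J(1)+J(-1))-J(0)$.
\end{proof}

\subsection{The Paradifferential Splitting}
Fix a radial $\psi\in C_0^\infty(\Rn)$, non-increasing in $|\xi|$, with $\psi=1$ for $|\xi|\le1$ and
$\psi=0$ for $|\xi|\ge2$. Then $\varphi=\psi-\psi(2\cdot)$ is non-negative and supported in
$\frac12\le|\xi|\le2$, and $1=\psi(\eta/4)+\sum_{k\ge3}\varphi(2^{-k}\eta)$. All moments of positive
order of $\mathcal F^{-1}\psi$ vanish, so Taylor's formula gives
\begin{equation}\label{jackson-eq}
  \sup|f-\psi(hD)f|\le Ch^s\|f\|_{C^s},\qquad h>0.
\end{equation}

With $a^k(x,\eta)=\psi(2^{-k}D_x)a(x,\eta)$, the paradifferential operator is
\begin{equation}\label{Ta-eq}
  T_a=\sum_{k\ge3}a^{k-3}(x,D)\varphi(2^{-k}D).
\end{equation}
This is the type $1,1$-operator written $a^{(1)}_\psi(x,D)$ in \cite{JJ16}. Since
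$e^{\im x\cdot\eta}a^{k-3}(x,\eta)$ has its spectrum within the distance $2^{k-2}$ of $\eta$, one has
for $u\in\cS$ that
\begin{equation}\label{corona-eq}
  \supp\mathcal F\big(a^{k-3}(x,D)\varphi(2^{-k}D)u\big)\subset
  \{\,\xi\mid\tfrac14\le2^{-k}|\xi|\le\tfrac94\,\}.
\end{equation}
The remainder is
\begin{equation}\label{rem-eq}
  a(x,D)-T_a=a(x,D)\psi(D/4)+\sum_{k\ge3}R_k,\qquad R_k=(a-a^{k-3})(x,D)\varphi(2^{-k}D).
\end{equation}
A dilation shows that $q(x,D)$ is unitarily equivalent to the operator with symbol
$q(2^{-k}x,2^k\xi)$. Hence \eqref{jackson-eq} and Lemma~\ref{schur-lem} yield, for $a\in C^sS^d$,
\begin{equation}\label{Rk-eq}
  \|a(x,D)\varphi(2^{-k}D)\|\le C2^{kd},\qquad \|R_k\|\le C2^{k(d-s)}.
\end{equation}
Therefore the above series converge in $L_2$ when applied to $u\in\cS$, and $a(x,D)-T_a$ is bounded
on $L_2$ if $d<s$.

\section{Lower Bounds by Analytic Continuation}\label{basic-sect}
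In this section $v,\chi\in C_0^\infty(\Rn)$ with $0\le\chi\le1$, and $p(x,\xi)$ is a real continuous
function on $\supp v\times\supp\chi$. The quantity to be estimated is
\[
  Q=\scal{\OP(p\chi^2)v}{v}
  =(2\pi)^{-n}\iint e^{\im x\cdot\xi}p(x,\xi)\chi(\xi)^2\hat v(\xi)\overline{v(x)}\,dx\,d\xi.
\]

\subsection{The Basic Lemma}
For $\lambda\in\R$ let
\begin{equation}\label{g-eq}
  F_\lambda(\xi)=\chi(\xi)\int e^{-\im(x\cdot\xi+\lambda p(x,\xi))}v(x)\,dx,\qquad
  g(\lambda)=(2\pi)^{-n}\|F_\lambda\|^2.
\end{equation}
Then $g$ is smooth, $g(\lambda)\le C\|v\|_{L_1}^2$ and $g(0)=\|\chi(D)v\|^2\le\|v\|^2$. By Fubini's
theorem,
\begin{equation}\label{gDelta-eq}
  g(\lambda)=\scal{\OP(\chi^2e^{\im\lambda\Delta})v}{v},\qquad
  \Delta(x,y,\xi)=p(x,\xi)-p(y,\xi).
\end{equation}
If $g(0)=0$, then $Q=0$, so this case may be ignored throughout.

\begin{lem}\label{basic-lem}
If $p\ge0$ and $g(0)>0$, then
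\begin{equation}\label{basic-eq}
  \Re Q\ge-\frac{g(0)}{2\pi}\int_0^\infty G(\lambda)\,\frac{d\lambda}{\lambda^2},\qquad
  G(\lambda)=\log\frac{g(\lambda)g(-\lambda)}{g(0)^2}.
\end{equation}
\end{lem}
\begin{proof}
The function
\[
  f(z)=\frac{(2\pi)^{-n}}{g(0)}\iint e^{\im x\cdot\xi+\im zp(x,\xi)}
  \chi(\xi)^2\hat v(\xi)\overline{v(x)}\,dx\,d\xi
\]
is entire, with $f(0)=1$ and $f'(0)=\im Q/g(0)$. For real $\lambda$ one has
$g(0)f(\lambda)=(2\pi)^{-n}\scal{F_0}{F_\lambda}$, whence $|f(\lambda)|^2\le g(\lambda)/g(0)$.

Since $p\ge0$, the function $f$ is bounded for $\Im z\ge0$. Therefore $\log|f|$ is majorised there by
the Poisson integral of its boundary values; cf.\ \cite[Ch.~II]{Gar81}. For $y>0$ this gives
\[
  \frac{\log|f(\im y)|}{y}\le\frac1\pi\int_{\R}\frac{\log|f(\lambda)|}{\lambda^2+y^2}\,d\lambda
  \le\frac1{2\pi}\int_0^\infty\frac{G(\lambda)}{\lambda^2+y^2}\,d\lambda.
\]
For $y\to0$ the left-hand side tends to $\Re(\im f'(0))=-\Re Q/g(0)$. The function $G$ is bounded from
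above, and near $0$ it is smooth and even with $G(0)=0$. So $G(\lambda)\le C\min(1,\lambda^2)$. One may
therefore pass to the limit on the right-hand side, by majorised convergence for the positive part of
$G$ and by monotone convergence for the negative part.
\end{proof}

\begin{cor}\label{basic-cor}
If $p\ge0$, and $E(\lambda)\ge0$ is a measurable function such that
$\scal{\OP(\chi^2(\cos\lambda\Delta-1))v}{v}\le E(\lambda)\|v\|^2$ for $\lambda>0$, then
\[
  \Re Q\ge-\frac{\|v\|^2}{\pi}\int_0^\infty\log(1+E(\lambda))\,\frac{d\lambda}{\lambda^2}.
\]
\end{cor}
\begin{proof}
Let $\|v\|=1$. By \eqref{gDelta-eq}, $\frac12(g(\lambda)+g(-\lambda))\le g(0)+E(\lambda)$, so the
inequality between the arithmetic and geometric means gives $G\le2\log(1+E/g(0))$. As
$t\mapsto t\log(1+E/t)$ is non-decreasing and $g(0)\le1$, it follows that $g(0)G\le2\log(1+E)$.
\end{proof}

\subsection{Almost Bilinear Symbols}
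For a real $n\times n$-matrix $M$ with eigenvalues $\beta_1,\dots,\beta_n$ one has
\begin{equation}\label{det-eq}
  \int_0^\infty\log|\det(I-\lambda^2M^2)|\,\frac{d\lambda}{\lambda^2}=\pi\sum_j|\Im\beta_j|\ge0.
\end{equation}
Indeed, $\int_0^\infty\log(1+w^2\lambda^2)\lambda^{-2}\,d\lambda=\pi w$ holds for $w>0$ by partial
integration, hence for $\Re w>0$ by analytic continuation. The real parts are continuous up to
$\Re w=0$, and one may insert $w=\pm\im\beta_j$.

\begin{exmp}
Let $p=V(x)+W(\xi)+x\cdot M\xi$ be non-negative on $\Rn\times\Rn$, with $V$, $W$ real, continuous and of
polynomial growth. For $\chi\equiv1$, Plancherel's theorem gives
$g(\lambda)=|\det(I+\lambda M)|^{-1}\|v\|^2$, whatever $V$ and $W$ are. The proof of
Lemma~\ref{basic-lem} still applies, for $f$ is holomorphic in the upper half-plane, bounded and $C^1$
up to the boundary, while $G/\lambda^2$ is integrable. So \eqref{det-eq} yields
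\[
  \Re\scal{p(x,D)v}{v}\ge\tfrac12\sum_j|\Im\beta_j|\,\|v\|^2.
\]
For $p=\frac12(x_1-\xi_2)^2+\frac12(x_2+\xi_1)^2$ the constant is $1$, which is the lowest Landau level.
\end{exmp}

The non-negativity in this example is stable under perturbations with small mixed derivatives:

\begin{prop}\label{local-prop}
Let $0<h\le\frac12$, $h\le\kappa\le1$ and $0<\tau<1/n$, and let $v$ be supported in $|x|\le1/h$. Assume,
for $x,y\in\supp v$ and $\xi$ near $\supp\chi$, that $0\le p\le1/h$ and
\[
  p(x,\xi)=V(x)+W(\xi)+x\cdot M\xi+r(x,\xi),
\]
where the terms are real and continuous, $\|M\|\le n$ and
\begin{equation}\label{r-eq}
  |D^\alpha_\xi(r(x,\xi)-r(y,\xi))|\le\kappa|x-y|\quad\text{for}\quad|\alpha|\le n+4.
\end{equation}
Then, with $C$ depending only on $n$, $\tau$ and $\chi$,
\begin{equation}\label{local-eq}
  \Re Q\ge-C\kappa^\tau(\log h)^2\|v\|^2-h^{-n-3}\big(\|v\|^2-\|\chi(D)v\|^2\big).
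\end{equation}
\end{prop}
\begin{proof}
Let $\|v\|=1$, so that $\|v\|_{L_1}^2\le Ch^{-n}$.

$1^\circ$ \emph{An estimate of $g$.} The matrix $A=I+\lambda M$ is invertible for all but at most $n$
values of $\lambda$, which are disregarded. Set $\varepsilon(\lambda)=\kappa|\lambda|\,\|A^{-1}\|$ and
$w=e^{-\im\lambda V}v$. By \eqref{gDelta-eq}, $g(\lambda)$ is the value at $w$ of the quadratic form with
kernel
\[
  (2\pi)^{-n}\int e^{\im X\cdot\xi+\im\rho(\xi)}\chi^2\,d\xi,\qquad
  X=A^T(x-y),\quad\rho(\xi)=\lambda(r(x,\xi)-r(y,\xi)).
\]
If $\rho$ is replaced by $0$, this value becomes
$(2\pi)^{-n}\int\chi^2|\hat w(A\xi)|^2\,d\xi\le|\det A|^{-1}$. By \eqref{r-eq},
$|D^\alpha\rho|\le\varepsilon(\lambda)|X|$. So if $\varepsilon(\lambda)\le\varepsilon_0$, the
replacement changes the kernel by at most $C\varepsilon(\lambda)\ang{A^T(x-y)}^{-n-1}$, according to
\eqref{phase1-eq}. Schur's test then gives
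\[
  g(\lambda)\le(1+C\varepsilon(\lambda))\,|\det A|^{-1}.
\]
If $\varepsilon(\lambda)>\varepsilon_0$, one uses instead that $g(\lambda)\le Ch^{-n}$ and
$|\det A|\le(1+n|\lambda|)^n$. In both cases
\begin{equation}\label{logg-eq}
  \log g(\lambda)\le-\log|\det(I+\lambda M)|+C|\log h|\,H(\lambda),
\end{equation}
where $H(\lambda)=\min(1,\varepsilon(\lambda))\log(2+|\lambda|)$.

$2^\circ$ \emph{The integral of $H$.} Set $\lambda_1=h^{n+3}$, which is less than $1/(2n)$. Then
\begin{equation}\label{Hint-eq}
  \int_{|\lambda|\ge\lambda_1}H(\lambda)\,\frac{d\lambda}{\lambda^2}\le C\kappa^\tau|\log h|.
\end{equation}
In fact, for $|\lambda|\le1/(2n)$ one has $\varepsilon(\lambda)\le2\kappa|\lambda|$, so this range
contributes at most $C\kappa|\log h|$. In the remaining range set $t=1/\lambda$, so that $|t|\le2n$ and
$d\lambda/\lambda^2$ becomes $dt$. Cramer's rule gives
$\varepsilon=\kappa\|(tI+M)^{-1}\|\le C\kappa\prod_j|t+\beta_j|^{-1}$, whence
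\[
  \min(1,\varepsilon)\le\varepsilon^\tau\le C\kappa^\tau\sum_j|t+\Re\beta_j|^{-n\tau}.
\]
As $n\tau<1$, the last sum is bounded in $L_q(-2n,2n)$ for some $q>1$, uniformly in $M$. Since
$\log(2+1/|t|)$ belongs to the dual space, \eqref{Hint-eq} follows.

$3^\circ$ \emph{Insertion into the basic lemma.} Using $\log t\le t-1$, then \eqref{gDelta-eq} and
$|\Delta|\le1/h$, one finds
\[
  g(0)G(\lambda)\le g(\lambda)+g(-\lambda)-2g(0)\le C\lambda^2h^{-n-2}.
\]
Hence $g(0)\int_0^{\lambda_1}G\lambda^{-2}\,d\lambda\le Ch$. For $\lambda\ge\lambda_1$, \eqref{logg-eq} gives
\[
  G(\lambda)\le-\log|\det(I-\lambda^2M^2)|+C|\log h|\,(H(\lambda)+H(-\lambda))+2\log\frac1{g(0)}.
\]
These terms are integrated against $g(0)\lambda^{-2}\,d\lambda$ over $[\lambda_1,\infty[\,$, where
$0<g(0)\le1$. The first contributes at most $C\lambda_1$, by \eqref{det-eq} and because it is
$O(\lambda^2)$ on $[0,\lambda_1]$. The second contributes at most $C\kappa^\tau(\log h)^2$ by
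\eqref{Hint-eq}. The third contributes at most $2(1-g(0))/\lambda_1$, since $t\log(1/t)\le1-t$. As
$h\le\kappa^\tau$, \eqref{local-eq} now follows from Lemma~\ref{basic-lem}.
\end{proof}

\section{Symbols with Compact Frequency Support}\label{semi-sect}
After a dilation, each dyadic piece of $a(x,D)$ has the form $b(hx,D)$, where $b(x,\xi)$ has compact
support in $\xi$. Such symbols are measured by
\[
  |b|_{s,N}=\max_{|\alpha|\le N}\sup_\xi\|D^\alpha_\xi b(\cdot,\xi)\|_{C^s}.
\]

\begin{thm}\label{semi-thm}
Let $0<s\le2$, and let $N\ge n+4$ be an integer, with $N>n/(1-s)$ in case $s<1$. Suppose that
$|b|_{s,N}\le1$ and that $b$ vanishes for $|\xi|\ge R$. Then
\begin{equation}\label{semi-eq}
  \Re\scal{b(hx,D)u}{u}\ge-C\omega(h)\|u\|^2\quad\text{for}\quad u\in L_2(\Rn),\ 0<h\le1,
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\Re b\ge0$, $s<1$ and $\omega(h)=h^s$;
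\item[(ii)] $\Re b\ge0$, $s=1$ and $\omega(h)=h\log(2/h)$;
\item[(iii)] $\Re b\ge0$, $s>1$ and $\omega(h)=h$;
\item[(iv)] $b\ge0$, $s>1$ and $\omega(h)=h^\mu$ with $\mu<\mu_n(s)$; cf.\ \eqref{mun-eq}.
\end{enumerate}
The constant $C$ depends only on $n$, $s$, $N$, $R$ and $\mu$.
\end{thm}

The proof occupies the rest of this section. Write $B=b(hx,D)$. By Lemma~\ref{schur-lem},
$\|B\|\le C$, so it suffices to treat small $h$ and $u\in C_0^\infty$.

Moreover, one may assume $b\ge0$. Indeed, if $b_2=\Im b$, the self-adjoint part of $\im b_2(hx,D)$ is
$\frac\im2\OP(b_2(hx,\xi)-b_2(hy,\xi))$, which by Lemma~\ref{schur-lem} has norm at most
$Ch^{\min(s,1)}$. In particular (iii) follows from (iv).

\subsection{The Cases $s\le1$}
Take $p(x,\xi)=h^{-s}b(hx,\xi)$ and $v=u$ in Section~\ref{basic-sect}, with $\chi=1$ for $|\xi|\le R$.
Then $\scal{Bu}{u}=h^sQ$, and
\begin{equation}\label{Delta-eq}
  |D^\alpha_\xi\Delta|\le\min(|x-y|^s,2h^{-s})\quad\text{for}\quad|\alpha|\le N.
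\end{equation}
Corollary~\ref{basic-cor} will be used with $E(\lambda)=\|\OP(\chi^2(\cos\lambda\Delta-1))\|$.

For $s<1$, set $t=\lambda|x-y|^s$. Since $|\cos\lambda\Delta-1|\le t^2$ and $|\sin\lambda\Delta|\le t$, the
chain rule gives
\[
  |D^\alpha_\xi(\cos\lambda\Delta-1)|\le C(t^2+t^N)\le C(\lambda^2+\lambda^N)\ang{x-y}^{Ns}
  \quad\text{for}\quad|\alpha|\le N.
\]
As $N>n+Ns$, Lemma~\ref{schur-lem} yields $E(\lambda)\le C(\lambda^2+\lambda^N)$. So the integral in
Corollary~\ref{basic-cor} is bounded independently of $h$, which proves (i).

For $s=1$ and $\lambda\le\varepsilon_0$, the estimate \eqref{phase2-eq} applies with $X=x-y$,
$\rho=\lambda\Delta$ and $\varepsilon=\lambda$. Hence $E(\lambda)\le C\lambda^2$ by Schur's test. For all
$\lambda$, the second bound in \eqref{Delta-eq} and Lemma~\ref{schur-lem} give
$E(\lambda)\le C(1+\lambda/h)^{n+1}$. The integral in Corollary~\ref{basic-cor} is therefore at most
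$C\log(2/h)$, which proves (ii).

\subsection{Localisation in Phase Space}
From now on $1<s\le2$. Fix a real, even $\theta\in C_0^\infty(\Rn)$, supported in the unit ball, with
$\int\theta^2=1$. For $\ell,\delta>0$ and $z,\zeta\in\Rn$ let
\[
  \theta_z(x)=\ell^{-n/2}\theta\Big(\frac{x-z}{\ell}\Big),\qquad
  \vartheta_\zeta(\xi)=\delta^{-n/2}\theta\Big(\frac{\xi-\zeta}{\delta}\Big),\qquad
  u_{z,\zeta}=\theta_z\,\vartheta_\zeta(D)u.
\]
Clearly $\iint\|u_{z,\zeta}\|^2\,dz\,d\zeta=\|u\|^2$. The cut-off function $\chi$ is now taken equal
to $1$ for $|\xi|\le2$, with support in $|\xi|<3$. Set $\chi_\zeta(\xi)=\chi((\xi-\zeta)/\delta)$ and
\[
  e_{z,\zeta}=\|u_{z,\zeta}\|^2-\|\chi_\zeta(D)u_{z,\zeta}\|^2.
\]
The following is a standard localisation with a continuous quadratic partition of unity.

\begin{lem}\label{loc-lem}
For every $k\in\N$ one has
\begin{gather}
  \Big|\scal{Bu}{u}-\iint\scal{Bu_{z,\zeta}}{u_{z,\zeta}}\,dz\,d\zeta\Big|
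  \le C\big(\ell^{-2}+(h/\delta)^s\big)\|u\|^2,\label{loc-eq}\\
  \iint e_{z,\zeta}\,dz\,d\zeta\le C_k(\ell\delta)^{-k}\|u\|^2.\label{tail-eq}
\end{gather}
\end{lem}
\begin{proof}
The operator $\int\theta_zB\theta_z\,dz$ has the amplitude $b(hx,\xi)\,\theta*\theta((x-y)/\ell)$. Here
$\theta*\theta$ is even and equals $1$ at the origin, so $|1-\theta*\theta(y)|\le C|y|^2$. By
Lemma~\ref{schur-lem} this operator differs from $B$ by $O(\ell^{-2})$ in norm. Up to an error
$C\ell^{-2}\|u\|^2$, the double integral in \eqref{loc-eq} therefore equals
\begin{equation}\label{avg-eq}
  \int\scal{B\vartheta_\zeta(D)u}{\vartheta_\zeta(D)u}\,d\zeta
  =\int m(y)\scal{b(hx+hy,D)u}{u}\,dy,
\end{equation}
where $m=(2\pi)^n|\mathcal F^{-1}\vartheta_0|^2$. The identity \eqref{avg-eq} is Plancherel's theorem
in $\zeta$, applied to the $L_2$-valued function
$\vartheta_\zeta(D)u=\int e^{\im y\cdot\zeta}\mathcal F^{-1}\vartheta_0(y)\,u(\cdot-y)\,dy$.

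Now $m$ is an even probability density with $\int|y|^sm(y)\,dy=C\delta^{-s}$. Hence the linear term in
Taylor's formula drops out, and
\[
  \Big|D^\alpha_\xi\int m(y)\big(b(hx+hy,\xi)-b(hx,\xi)\big)\,dy\Big|\le C(h/\delta)^s
  \quad\text{for}\quad|\alpha|\le N.
\]
So \eqref{loc-eq} follows from Lemma~\ref{schur-lem}.

Plancherel's theorem in $z$ gives
$\int|\hat u_{z,\zeta}|^2\,dz=(2\pi)^{-n}|\hat\theta_0|^2*|\vartheta_\zeta\hat u|^2$. The supports of
$1-\chi_\zeta^2$ and $\vartheta_\zeta$ are at least $\delta$ apart. Thus the left-hand side of
\eqref{tail-eq} is at most $(2\pi)^{-n}\|u\|^2\int_{|\xi|\ge\ell\delta}|\hat\theta|^2\,d\xi$, and
$\hat\theta$ decays rapidly.
\end{proof}

\subsection{The Case $s>1$}
It suffices to prove (iv) for $1<\mu<\mu_n(s)$. Note that $\mu<s\le2$. Choose
\[
  \ell=h^{-\mu/2},\qquad\delta=h^{1-\mu/s},\qquad
  \gamma=\min\Big(1-\frac\mu s,\ (s-1)\big(1-\frac\mu2\big)\Big).
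\]
Then the error in \eqref{loc-eq} is $O(h^\mu)\|u\|^2$. Also $h^{1-\mu}\le\ell\delta\le1/h$, so the
integral in \eqref{tail-eq} is $O(h^k)\|u\|^2$ for every $k$. Furthermore,
\begin{equation}\label{gamma-eq}
  \gamma>n(\mu-1).
\end{equation}
Indeed, this means that $\mu-1$ is less than both $(s-1)/(ns+1)$ and $(s-1)/(2n+s-1)$, and the second
number is the smaller one because $(2n+s-1)-(ns+1)=(n-1)(2-s)\ge0$.

For fixed $z$, $\zeta$ introduce
\[
  p(x,\xi)=\frac1h\,b\Big(hz+\frac{hx}{\delta},\ \zeta+\delta\xi\Big),\qquad
  v(x)=\delta^{-n/2}e^{-\im x\cdot\zeta/\delta}\,u_{z,\zeta}\Big(z+\frac x\delta\Big).
\]
Then $0\le p\le1/h$, and $v$ is supported in $|x|\le\ell\delta$. The change of variables is unitary
and gives
\[
  \scal{B\chi_\zeta(D)^2u_{z,\zeta}}{u_{z,\zeta}}=hQ,\qquad
  \|v\|^2-\|\chi(D)v\|^2=e_{z,\zeta}.
\]

The mixed derivatives of $p$ are
\[
  \partial_{x_j}\partial^\alpha_\xi p(x,\xi)=\delta^{|\alpha|-1}
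  (\partial_{x_j}\partial^\alpha_\xi b)\Big(hz+\frac{hx}\delta,\ \zeta+\delta\xi\Big).
\]
So the matrix with entries $M_{jk}=\partial_{x_j}\partial_{\xi_k}p(0,0)$ has $\|M\|\le n$. Define $r$ by
\[
  p(x,\xi)=p(x,0)+\big(p(0,\xi)-p(0,0)\big)+x\cdot M\xi+r(x,\xi).
\]
For $|x|\le\ell\delta$ and $|\xi|\le3$ one has
$|\partial_{x_j}\partial_{\xi_k}r|\le C((h\ell)^{s-1}+\delta)$, while
$|\partial_{x_j}\partial^\alpha_\xi r|\le\delta$ for $2\le|\alpha|\le N$. Since $\partial_{x_j}r(x,0)=0$,
the first bound also holds for $\partial_{x_j}r$ itself. Hence \eqref{r-eq} is fulfilled with
$\kappa=Ch^\gamma$, and $h\le\kappa\le1$ for small $h$.

By \eqref{gamma-eq} one can take $\tau<1/n$ such that $\gamma\tau>\mu-1$, and then
$h\kappa^\tau(\log h)^2\le Ch^\mu$. In addition $\|(1-\chi_\zeta(D)^2)u_{z,\zeta}\|^2\le e_{z,\zeta}$. So
Proposition~\ref{local-prop} yields
\[
  \Re\scal{Bu_{z,\zeta}}{u_{z,\zeta}}\ge-Ch^\mu\|u_{z,\zeta}\|^2-h^{-n-2}e_{z,\zeta}
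  -Ce_{z,\zeta}^{1/2}\|u_{z,\zeta}\|.
\]
After integration in $z$ and $\zeta$, the last two terms are $O(h^k)\|u\|^2$ for every $k$, by
\eqref{tail-eq} and the Cauchy--Schwarz inequality. Together with \eqref{loc-eq} this proves (iv), and
the proof of Theorem~\ref{semi-thm} is complete.

\section{The Sharp G{\aa}rding Inequality}\label{main-sect}
\subsection{Paradifferential Operators}
Because of the corona property \eqref{corona-eq}, the estimates of Theorem~\ref{semi-thm} can be
summed without loss.

\begin{thm}\label{para-thm}
Let $a\in C^sS^d$ with $s>0$, $d\in\R$ and $\Re a\ge0$. If $s\ne1$, then
\begin{equation}\label{para-eq}
  \Re\scal{T_au}{u}\ge-C\|u\|^2_{H^{(d-\mu)/2}},\qquad u\in\cS(\Rn),
\end{equation}
holds for $\mu=\min(s,1)$. If $s=1$, then
\begin{equation}\label{lip-eq}
  \Re\scal{T_au}{u}\ge-C\int\ang\xi^{d-1}\log(2+|\xi|)\,|\hat u(\xi)|^2\,d\xi.
\end{equation}
If $a$ is real and $1<s\le2$, then \eqref{para-eq} holds for every $\mu<\mu_n(s)$. In all cases
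$C$ depends on $a$ only through finitely many of the constants in \eqref{class-eq}.
\end{thm}
\begin{proof}
One may assume $s\le2$. Take a real $\tilde\varphi\in C_0^\infty(\Rn\setminus\{0\})$ equal to $1$ for
$\frac14\le|\xi|\le\frac94$, and let $w_k=\tilde\varphi(2^{-k}D)u$. By \eqref{corona-eq}, $u$ can be
replaced by $w_k$ in both entries of the $k$th term of $\scal{T_au}{u}$. Thus
\[
  \scal{T_au}{u}=\sum_{k\ge3}\Big(\scal{a(x,D)\varphi(2^{-k}D)w_k}{w_k}-\scal{R_kw_k}{w_k}\Big).
\]
Here $a(x,D)\varphi(2^{-k}D)$ is unitarily equivalent to $2^{kd}b_k(2^{-k}x,D)$, where
\[
  b_k(x,\xi)=2^{-kd}a(x,2^k\xi)\varphi(\xi).
\]
The seminorms $|b_k|_{s,N}$ are bounded in $k$, and $b_k$ inherits the sign condition from $a$ since
$\varphi\ge0$. In all cases $h^s\le C\omega(h)$, so Theorem~\ref{semi-thm} and \eqref{Rk-eq} give
\[
  \Re\scal{T_au}{u}\ge-C\sum_{k\ge3}2^{kd}\omega(2^{-k})\|w_k\|^2.
\]
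The supports of the $\tilde\varphi(2^{-k}\cdot)$ have bounded overlap, so the claims follow from
Plancherel's theorem.
\end{proof}

There is also a version for symbols given directly in $S^d_{1,1}$, i.e.\ satisfying
$|D^\alpha_\eta D^\beta_xa|\le C_{\alpha,\beta}\ang\eta^{d-|\alpha|+|\beta|}$. Such a symbol fulfils the
\emph{twisted diagonal condition} if, for some $K\ge1$, its partial Fourier transform
$\mathcal F_{x\to\xi}a(\xi,\eta)$ vanishes where $K(1+|\xi+\eta|)<|\eta|$. H\"ormander~\cite{H88} proved
that $a(x,D)$ then is bounded $H^{t+d}\to H^t$ for every $t\in\R$.

\begin{cor}\label{11-cor}
Let $a\in S^d_{1,1}$ fulfil the twisted diagonal condition and $\Re a\ge0$. If
$D_{x_j}a\in S^{d+\delta}_{1,1}$ for $j=1,\dots,n$ and some $0\le\delta<1$, then
$\Re\scal{a(x,D)u}{u}\ge-C\|u\|^2_{H^{(d-\mu)/2}}$ holds on $\cS(\Rn)$ for every $\mu<1-\delta$.
\end{cor}
\begin{proof}
Repeat the above proof with $b_k(x,\xi)=2^{-kd}a(2^{-k\delta}x,2^k\xi)\varphi(\xi)$ and
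$h=2^{-k(1-\delta)}$. The $|b_k|_{1,N}$ are bounded and $\|R_k\|\le C2^{k(d+\delta-1)}$, so
Theorem~\ref{semi-thm}(ii) gives the estimate for $T_a$. By \eqref{jackson-eq} with $s=1$, applied to
the derivatives of $a$, the symbol of $a(x,D)-T_a$ is in $S^{d+\delta-1}_{1,1}$. It inherits the
twisted diagonal condition from $a$, so the operator is bounded $H^t\to H^{-t}$ for $2t=d+\delta-1$.
\end{proof}

\subsection{The Regularity Threshold}
For the operator $a(x,D)$ itself the endpoint can be decided too. Here and in Section~\ref{opt-sect},
$A\in C_0^\infty(\Rn)$ denotes a non-negative function that is supported in $|\xi-e_1|\le\frac14$ and
equals $1$ for $|\xi-e_1|\le\frac18$. Its dilates $A(2^{-j}\cdot)$ have disjoint supports. Moreover,
$v_0\in\cS$ is chosen with $\|v_0\|=1$ and spectrum in $|\xi|\le\frac14$, so that the functions
$e^{\im kx_1}v_0$, $k\in\Z$, are orthonormal.

\begin{thm}\label{main-thm}
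For $n\ge1$, $s>0$ and $0<d\le1$ the following are equivalent:
\begin{enumerate}
\item[(i)] For every $a\in C^sS^d$ with $\Re a\ge0$ there is a constant $C$ such that
\[
  \Re\scal{a(x,D)u}{u}\ge-C\|u\|^2\quad\text{for all}\quad u\in\cS(\Rn).
\]
\item[(ii)] $s>d$.
\end{enumerate}
For real symbols $a\ge0$ the inequality in {\rm(i)} also holds when $1<s\le2$ and $1<d<\mu_n(s)$.
\end{thm}
\begin{proof}
If $s>d$, then $a(x,D)-T_a$ is bounded on $L_2$ by \eqref{rem-eq} and \eqref{Rk-eq}. Decreasing $s$
slightly if necessary, one may assume $s\ne1$. As $d\le\min(s,1)$, Theorem~\ref{para-thm} then gives (i).
The last statement follows in the same way, since $\mu_n(s)<s$.

For $s\le d$, consider the following variant of the symbol of Ching \cite{Chi72}:
\begin{equation}\label{ching-eq}
  a(x,\eta)=\sum_{j\ge1}\big(1+\cos(2^jx_1)\big)A(2^{-j}\eta).
\end{equation}
It is non-negative and belongs to $S^0_{1,1}$, which is contained in $C^sS^s$, hence in $C^sS^d$. The
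function $u=(1-J^{-1/2}\sum_{j=1}^Je^{\im2^jx_1})v_0$ has $\|u\|^2=2$, and
\[
  a(x,D)u=-J^{-1/2}\sum_{j=1}^J\big(\tfrac12+e^{\im2^jx_1}+\tfrac12e^{\im2^{j+1}x_1}\big)v_0.
\]
By orthonormality $\scal{a(x,D)u}{u}\le\frac32-\frac12\sqrt J$. So (i) fails, as $J\in\N$ is arbitrary.
\end{proof}

For the symbol \eqref{ching-eq}, $T_a$ is bounded on $L_2$. The failure is due to the transfer of all the
frequencies $2^je_1$ to the origin, that is, to the symmetric term studied in \cite{JJ16}.

\begin{rem}
For $s<d\le1$ the inequality fails already for operators $F(x)\ang D^d$ with $0\le F\in C^s$. Take
non-zero $f,f_1\ge0$ in $C_0^\infty$ with disjoint supports in the unit ball, and let $u=f_1+tf$. Since
$|D|^df_1<0$ on $\supp f$, one has $\Re\scal{f|D|^du}{u}<0$ for small $t>0$. Now set
$F=\sum_{j\ge1}2^{-js}f(2^j(x-3je_1))$ and $u_j=2^{jn/2}u(2^j(x-3je_1))$. Then
$2^{j(s-d)}\scal{F\ang D^du_j}{u_j}$ tends to $\scal{f|D|^du}{u}$.
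\end{rem}

\subsection{Stability of Difference Schemes}
The motivation of Lax and Nirenberg~\cite{LN66} was to deduce stability of a difference scheme from
the bound $1$ for its amplification factor, which they did for $C^2$-coefficients. Earlier,
Lax~\cite{Lax61} had treated Lipschitz coefficients under further conditions on this factor. For scalar
schemes no further condition is needed as soon as $s>1$:

\begin{thm}\label{LN-thm}
Let $S_hu(x)=\sum_\nu c_\nu(x)u(x+h\nu)$, where the sum is over a finite subset of $\Z^n$ and
$c_\nu\in C^s(\Rn)$ for some $s>1$. If $c(x,\xi)=\sum_\nu c_\nu(x)e^{\im\nu\cdot\xi}$ fulfils von Neumann's
condition $|c|\le1$, then $\|S_h\|\le1+Ch$ on $L_2(\Rn)$ for $0<h\le1$. Hence $\|S_h^k\|\le e^{Ckh}$ for
all $k\in\N$.
\end{thm}
\begin{proof}
After a dilation $S_h$ becomes $S=c(hx,D)$. Write
$b=1-|c|^2=\sum_\nu b_\nu(x)e^{\im\nu\cdot\xi}\ge0$ and $B=b(hx,D)$. As the $c_\nu$ are Lipschitz
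continuous, $\|I-SS^*-B\|\le Ch$. So it suffices to show that $\Re\scal{Bu}{u}\ge-Ch\|u\|^2$.

Let $B'$ arise from $B$ by replacing each $b_\nu$ by $\psi(hD)b_\nu$. Then $\|B-B'\|\le Ch$ by
\eqref{jackson-eq}, and $B'$ moves frequencies by at most $2$. Take $0\le\phi\in C_0^\infty$ with
$\sum_{k\in\Z^n}\phi(\xi-k)=1$, and a real $\tilde\phi\in C_0^\infty$ equal to $1$ within the distance $2$
of $\supp\phi$. With $w_k=\tilde\phi(D-k)u$,
\[
  \scal{B'u}{u}=\sum_k\scal{B'\phi(D-k)w_k}{w_k},\qquad\sum_k\|w_k\|^2\le C\|u\|^2.
\]
In each term $B'$ may be replaced by $B$ with an error $Ch\|w_k\|^2$. After conjugation by
$e^{\im k\cdot x}$, Theorem~\ref{semi-thm}(iii) applies to the symbols $b(x,\xi+k)\phi(\xi)$, uniformly
in $k$.
\end{proof}

\section{Optimality of the Gain}\label{opt-sect}
The examples in this section delimit the above results. They are elementary, and no priority is
claimed for them.

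\subsection{Paradifferential Operators}
For every $s>0$ and $d\in\R$, the inequality \eqref{para-eq} can only hold for all $a\ge0$ in $C^sS^d$ if
$\mu\le s$. To see this, let $A_0(\xi)=A(e_1+16(\xi-e_1))$ and
\[
  a(x,\eta)=\sum_{j\ge4}2^{j(d-s)}\big(1+\cos(2^{j-4}x_1)\big)A_0(2^{-j}\eta).
\]
This is a non-negative symbol in $C^sS^d$. On the support of the $j$th term, $\varphi(2^{-k}\eta)\ne0$
implies $k\ge j-1$, and then $a^{k-3}=a$. Hence $T_a=a(x,D)$. For
$u_j=(1-4e^{\im2^{j-4}x_1})e^{\im2^jx_1}v_0$ and large $j$ one finds
$\scal{T_au_j}{u_j}=-2^{j(d-s)}$, whereas $\|u_j\|^2_{H^{(d-\mu)/2}}\le C2^{j(d-\mu)}$.

\subsection{Systems and Higher Orders}
The next two results rest on one construction. Let $\sigma(y,t)\ge0$ be a scalar or matrix symbol on
$\R\times\R$, polynomial in $t$ with coefficients of polynomial growth, and suppose that
\begin{equation}\label{neg-eq}
  \Re\scal{\sigma(y,D)w}{w}<0\quad\text{for some $w$ with }\hat w\in C_0^\infty(\R).
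\end{equation}
Fix $0\le f\in C_0^\infty(\R)$ with $f(0)=1$. Given $m>0$ and $j\ge1$, determine $\ell$, $\delta$ by
$\ell\delta=2^{-j}$ and $\delta^m=\ell^s$, and set
\begin{equation}\label{bj-eq}
  b_j(x,\xi)=f(x_1)A(\xi)\,\delta^m\sigma\Big(\frac{x_1}\ell,\frac{\xi_1-1}\delta\Big),\qquad
  a(x,\eta)=\sum_{j\ge1}2^{jd}b_j(x,2^{-j}\eta).
\end{equation}
Then $a\ge0$, and $a\in C^sS^d$ provided each seminorm $|b_j|_{s,N}$ is bounded in $j$.

Let $u_j=e^{\im2^jx_1}\ell^{-1/2}w(x_1/\ell)v_1(x_2,\dots,x_n)$, where $\|v_1\|=1$ and
$\hat v_1\in C_0^\infty$ (with $v_1=1$ if $n=1$). Then $\|u_j\|=\|w\|$. For large $j$ one has
$A(2^{-j}\eta)=1$ on the spectrum of $u_j$, so that
\[
  \scal{a(x,D)u_j}{u_j}=2^{j(d-ms/(m+s))}\scal{f(\ell y)\sigma(y,D)w}{w}.
\]
Since $\ell\to0$ for $j\to\infty$, it follows from \eqref{neg-eq} that \eqref{G-eq} fails when
$d>ms/(m+s)$.

\begin{prop}\label{system-prop}
If $s>0$ and $d>2s/(s+2)$, there is a non-negative Hermitian $2\times2$-matrix symbol in $C^sS^d$ for
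which \eqref{G-eq} is false.
\end{prop}
\begin{proof}
Take $m=2$ and
\[
  \sigma(y,t)=\begin{pmatrix}t^2-t+\frac12&-\frac12e^{\im y}\\[2pt]
  -\frac12e^{-\im y}&t^2+t+\frac12\end{pmatrix}.
\]
The trace is positive and the determinant is $t^4$, so $\sigma\ge0$. The $b_j$ have bounded seminorms,
because $\delta^2e^{\pm\im x_1/\ell}=\ell^se^{\pm\im x_1/\ell}$ is bounded in $C^s$. The vector
$w_0=(e^{\im y/2},e^{-\im y/2})$ fulfils $\sigma(y,D)w_0=-\frac14w_0$. So \eqref{neg-eq} holds for
$w=\hat f(y/L)w_0$ when $L$ is large.
\end{proof}

\begin{prop}\label{scalar-prop}
Let $k\in\N$, $m=2k+2$ and $s\ge1+1/k$. If $d>ms/(m+s)$, there is a scalar symbol $a\ge0$ in $C^sS^d$ for
which \eqref{G-eq} is false.
\end{prop}

For $s=1+1/k$ the number $ms/(m+s)$ equals $2s/(s+1)=\mu_1(s)$. For $k=1$ the proposition shows that
\eqref{T-eq} is optimal for $2\le s\le4$.

\begin{proof}
Write $y_\pm=\max(\pm y,0)$, and let $\hat w(t)=e^{-\im t^3/3}f(t/L)$. Then $\|(D^2-y)w\|^2=O(1/L)$. For
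$L\to\infty$, $w$ tends in $\cS'$ to the Airy function $\operatorname{Ai}(-y)$, which is positive for
$y<0$. So $L$ can be fixed such that
\begin{equation}\label{airy-eq}
  \|(D^2-y)w\|<\|y_-w\|.
\end{equation}

For $\varepsilon>0$ let $V_0(y)=\max_{r\ge0}(2yr-r^2-\varepsilon r^{k+1})$. This function is convex, and
$0\le V_0\le y_+^2$. Its derivative is $2r(y)$, where the maximiser $r(y)$ is determined by
$y_+=r+\frac{k+1}2\varepsilon r^k$. Hence $\varepsilon|r(y)-r(y')|^k\le|y-y'|$. Let $V$ be the convolution
of $V_0$ with an even, smooth probability density supported in $[-\varepsilon,\varepsilon]$. Then
$V_0\le V\le y_+^2+\varepsilon^2$, the derivative $V'$ satisfies a global H\"older condition of exponent
$1/k$, and $V^{(i)}$ is bounded for each $i\ge2$.

The symbol $\sigma(y,t)=t^4-2yt^2+\varepsilon t^m+V(y)$ is non-negative by the definition of $V_0$, and
\[
  \Re\scal{\sigma(y,D)w}{w}\le\|(D^2-y)w\|^2-\|y_-w\|^2+\varepsilon\|D^{k+1}w\|^2+\varepsilon^2\|w\|^2.
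\]
By \eqref{airy-eq} this gives \eqref{neg-eq} for a small $\varepsilon$. Finally, $b_j$ is the product of
$f(x_1)A(\xi)$ and
\[
  \delta^{m-4}(\xi_1-1)^4-2\frac{\delta^{m-2}}{\ell}\,x_1(\xi_1-1)^2+\varepsilon(\xi_1-1)^m
  +\ell^sV(x_1/\ell).
\]
Here $m\ge4$, and $\delta^{m-2}\le\ell$ since $s\ge m/(m-2)$. By the stated properties of $V$, and since
$s\ge1+1/k$, the last term is bounded in $C^s$ on bounded intervals, uniformly for $\ell\le1$. So the
seminorms of the $b_j$ are bounded.
\end{proof}

\section{Final Remarks}\label{final-sect}
The regularity needed for \eqref{G-eq} is now known for scalar symbols of all orders $0<d\le1$, where the
condition is $s>d$. For real symbols of order $4/3<d\le2$ it is $s\ge4d/(4-d)$, by \eqref{T-eq} and
Proposition~\ref{scalar-prop}.

In the intermediate range $1<d\le4/3$ only bounds have been obtained. Theorem~\ref{main-thm} shows that
the threshold tends to $1$ for $d\to1$ in each dimension. The dependence on $n$ in \eqref{mun-eq} stems
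from the estimate of $(tI+M)^{-1}$ in Proposition~\ref{local-prop}, for which nilpotent matrices are the
worst case. It is not known whether the threshold itself depends on $n$.

It also remains open whether the logarithm in \eqref{lip-eq} can be removed. The symbol
\eqref{ching-eq} does not decide this, since it only affects the remainder $a(x,D)-T_a$. If
Theorem~\ref{semi-thm}(ii) holds with $\omega(h)=h$, then Theorem~\ref{LN-thm} extends to Lipschitz
coefficients. For these, the present proof gives $\|S_h\|\le1+Ch\log(2/h)$.

\end{document}
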